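\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Zz{{\mathbb Z}}
\def\Qq{{\mathbb Q}}
\def\Rr{{\mathbb R}}
\def\Cc{{\mathbb C}}
\def\Ff{{\mathbb F}}
\def\Tt{{\mathbb T}}
\def\Dd{{\mathbb D}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\fA{{\mathfrak A}}
\def\fS{{\mathfrak S}}
\def\U{{\rm U}}
\def\SO{{\rm SO}}
\def\Spin{{\rm Spin}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\begin{document}

\title{On Borsuk--Ulam theorems and regular simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$K$-theory is used to prove that, if $f:S^{n-1}\to\Rr^{2n-1}$ is
continuous and odd, then $0$ lies in the convex hull of $f(X)$ for some
set $X$ of at most $n+1$ points with diameter at most
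$\pi-\arccos(1/n)$. Crabb proved this when $n$ is a power of $2$.
The diameter is optimal for every $n$, and the dimension $2n-1$ is
optimal for every even $n$.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to prove the following Borsuk--Ulam theorem.
All maps are continuous, and a map is \emph{odd} if it commutes with the
antipodal involutions. The unit sphere $S(\Rr^n)$ carries the geodesic
metric, in which an inscribed regular $n$-simplex has diameter
$\pi-\arccos(1/n)$.

\begin{thm}\label{main}
Let $n\geq2$ and $1\leq m\leq n$. For every odd map
$f:S(\Rr^n)\to\Rr^{m+n-1}$ there is a set $X\subseteq S(\Rr^n)$, of at
most $n+1$ points and of diameter at most $\pi-\arccos(1/n)$, such that
$0$ lies in the convex hull of $f(X)$.
\end{thm}

Examples of Crabb \cite[Lemma 3.2, Proposition 3.3]{C} show that the
diameter can never be reduced, and that for even $n$ the conclusion fails
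when $m=n+1$. So for even $n$ Theorem \ref{main} gives the exact range.

We deduce it from a statement about the space $\cS=\cS_n$ of regular
$n$-simplices inscribed in $S(\Rr^n)$. A simplex $\sigma$ is regarded as
an unordered set of vertices, and the involution is $\sigma\mapsto-\sigma$.

\begin{thm}\label{join}
For $n\geq2$ there is no odd map from the join $S(\Rr^n)*\cS_n$ to
$S(\Rr^{2n-1})$.
\end{thm}

The problem originates with Adams, Bush and Frick
\cite[Theorem 3]{ABF}; see also \cite{ABF2}.
Crabb \cite[Theorem 1.2]{C} obtained the conclusion of Theorem \ref{main}
for $m\leq2^a$, where $2^a\leq n<2^{a+1}$, by computing a mod $2$ Euler
class. The join was introduced in \cite{AAF} as a model for a
Vietoris--Rips thickening of the sphere. Lim, M\'emoli and Wang
\cite{LMW} have recently studied its coindex and its Stiefel--Whitney
height, and their Theorem D yields the further cases $(m,n)=(4,3)$ and
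$(5,5)$. Mod $2$ Euler classes do not suffice in general: already for
$n=6$ the relevant class vanishes once $m>4$ (Remark \ref{six}).

Our proof rests on Hodgkin's description of the $K$-theory of spinor
groups \cite{H1,H2}. It compares the simplex bundle with a sum of copies
of the rotation representation of the tetrahedral group, using a variant
of James's reduced product \cite{J}. For even $n$ the last dimension
needs an Adams operation, used as in the vector field problem \cite{A}.
Earlier uses of $K$-theory in related questions include the work of Stolz
on the level of projective spaces \cite{St} and the calculations for
projective Stiefel manifolds in \cite{BH}.

For odd $n\geq5$ we do not determine the largest admissible $m$; we show
that it lies between $n$ and $2n-2$.

\section{The space of regular simplices}

The following lemma is a small variation on \cite[Lemma 2.2]{LMW}. It
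shows that Theorem \ref{join} implies Theorem \ref{main}.

\begin{lem}\label{reduce}
Let $f:S(\Rr^n)\to\Rr^k$ be odd. Suppose that $0$ is not in the convex
hull of $f(X)$ for any set $X$ of at most $n+1$ points and of diameter at
most $\pi-\arccos(1/n)$. Then there is an odd map
$S(\Rr^n)*\cS\to S(\Rr^k)$.
\end{lem}
\begin{proof}
Map the segment from $c\in S(\Rr^n)$ to $\sigma\in\cS$ to the broken line
through
$$
f(c),\qquad \sum_{v\in\sigma}\max(\langle c,v\rangle,0)f(v),\qquad
\sum_{v\in\sigma}f(v).
$$
At least one and at most $n$ vertices satisfy $\langle c,v\rangle>0$.
Each point of the broken line is a non-trivial non-negative combination
of values of $f$, either on these vertices and $c$, or on $\sigma$. So it
is non-zero, and we may normalize.
\end{proof}

Write $\Dd^j$ for the pair $(D(\Rr^j),S(\Rr^j))$ with the antipodal action
of the group $C_2$ of order $2$. Write $\cC$ for the pair $(C\cS,\cS)$,
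where $C\cS$ is the cone. An odd map $S(\Rr^n)*\cS\to S(\Rr^k)$ extends to
an equivariant map of pairs
\begin{equation}\label{Phi}
\Phi:\Dd^n\times\cC\to\Dd^k .
\end{equation}
If $k>n$, its restriction to the vertex of the cone is equivariantly
homotopic to the inclusion $\Dd^n\to\Dd^k$. Let $L$ be the real line bundle
associated with the sign representation of $C_2$. Pulling back the mod $2$
Thom class along $\Phi$, we see that its Euler class satisfies
$e(L)^{k-n}=0$ in $H^*(\cS/C_2;\Ff_2)$. This disposes of some known cases.

\begin{prop}\label{known}
Theorem \ref{join} holds if $n$ is a power of $2$. If $n=3$, there is no
odd map $S(\Rr^3)*\cS\to S(\Rr^6)$.
\end{prop}
\begin{proof}
If $n$ is a power of $2$, then $e(L)^{n-1}$ is non-zero on $\SO(n)/C_2$ by
\cite[Proposition A.1]{C}, and an orbit map $\SO(n)\to\cS$ is odd.

For $n=3$ compare \cite{HMS} and \cite[Theorem D]{LMW}. Here $\cS/C_2$ is
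the closed $3$-manifold of inscribed cubes. Take a quadratic form $\phi$
with distinct eigenvalues. The odd map
$\sigma\mapsto\sum_{v\in\sigma}\phi(v)v$ is a section of $L\otimes\Rr^3$.
Its components along the axes of the cube are, up to a non-zero factor,
the off-diagonal entries of $\phi$. It thus has exactly one zero, which is
non-degenerate. Hence $e(L)^3\neq0$.
\end{proof}

\begin{rem}\label{six}
For $n=6$ we have $e(L)^4=0$. Indeed, $L\otimes\Rr^6$ is associated with
the standard representation of $\fS_7$. On the cover of odd degree given by
$\fS_4\times\fS_2$ it splits as $E\oplus H\oplus\Rr^2$, where $E$ comes
from the standard representation of $\fS_4$ and $H$ is a line bundle. So
$w_1(H)=w_1(E)$, and $e(L)^4=w_4(L\otimes\Rr^6)=w_1(E)w_3(E)$. This product
is zero in the cohomology of $\fS_4$.
\end{rem}

We shall also need the following rigidity property
(\cite[proof of Proposition 3.3]{C}, \cite[Lemma 2.3]{LMW}). If $0$ is a
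convex combination, with positive weights, of distinct points of
$S(\Rr^n)$ forming a set of diameter at most $\pi-\arccos(1/n)$, then the
points are the vertices of a regular $n$-simplex and the weights are equal.

\begin{prop}\label{upper}
For every $n\geq2$ there is an odd map $f:S(\Rr^n)\to\Rr^{3n-2}$ such that
$0$ is not in the convex hull of $f(X)$ for any finite set $X$ of diameter
at most $\pi-\arccos(1/n)$.
\end{prop}
\begin{proof}
Write $v=(a,v')\in\Rr\oplus\Rr^{n-1}$, let $b$ be the second coordinate of
$v$, and put $f(v)=(v,a^2v',abv')$. If the assertion fails, then
$\sum f(v_i)=0$ for a regular simplex $\{v_0,\ldots,v_n\}$. The first
coordinate axis is spanned by $\sum a_iv_i$, and the only linear relation
between the vertices is $\sum v_i=0$. So there are constants such that
$$
a_i^2=\alpha a_i+\beta,\qquad a_ib_i=\alpha'a_i+\beta'
\qquad\text{for all }i.
$$
Since $\sum a_i=\sum a_ib_i=0$ and $\sum a_i^2>0$, we get $\beta\neq0$ and
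$\beta'=0$. Hence no $a_i$ is zero, and the $b_i$ are all equal. This
contradicts $\sum b_i=0$ and $\sum b_i^2>0$.
\end{proof}

\section{Adams operations}

From now on $K$ is the $2$-adic completion of the periodic complex
$K$-theory spectrum. For a space $B$ we write $K(B)$ for the function
spectrum. It is a commutative ring spectrum in the sense of \cite{EKMM},
with $\pi_0K(B)=K^0(B)$. For a map $Z\to B$, the fibre of $K(B)\to K(Z)$ is
$K(B,Z)$. The symbol $K_G$ denotes the $K$-theory of the Borel
construction.

If $R$ is a commutative ring spectrum, $M$ an $R$-module and
$x\in\pi_0R$, then $M/x$ is the cofibre of multiplication by $x$. We put
$$
M/(x_1,\ldots,x_s)=M\otimes_RR/x_1\otimes_R\cdots\otimes_RR/x_s .
$$
Quotients of spectra are always meant in this sense.

Let $z$ be the standard character of $\U(1)$; on $C_2$ it restricts to
$L\otimes\Cc$. For a $\U(1)$-space or pair $E$ there is a natural
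equivalence
\begin{equation}\label{circle}
K_{C_2}(\Dd^1\times E)\simeq K_{\U(1)}(E)/(1+z).
\end{equation}
Indeed, the left side is the fibre of $K_{C_2}(E)\to K(E)$. By the Gysin
sequences of the circle bundles $S(z^2)$ and $S(z)$, it is obtained from
the case of a point by tensoring over $K(B\U(1))$ with $K_{\U(1)}(E)$.
For a point the odd homotopy vanishes, and $\pi_0$ is the ideal
$\Zz_2(1-z)$ of $K^0(BC_2)$, whose annihilator is generated by $1+z$. We
let its generator $1-z$ correspond to $1$.

When $n=2r$, we let $\U(1)$ act on $\Rr^n=\Cc^r$, and hence on $\cS$, by
scalars. Fix $\sigma_0\in\cS$, and let
$$
\chi:(D^n,S^{n-1})\to(\Spin(n+1),\Spin(n))
$$
be a characteristic map for the top cell of $S^n=\Spin(n+1)/\Spin(n)$. The
map $v\mapsto\chi(v)\sigma_0$ on $S^{n-1}$ extends to a map
$\bar\chi:(D^n,S^{n-1})\to\cC$.

\begin{prop}\label{kappa}
Suppose that there is an odd map $S(\Rr^n)*\cS\to S(\Rr^{2n-1})$.

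{\rm (i).} If $n=2r+1$, then $(1-z)^r=0$ in $K^0(\cS/C_2)$.

{\rm (ii).} If $n=2r$ is not a power of $2$, there is a class
$\kappa\in\pi_0(K_{\U(1)}(\cC)/(1+z))$ whose image in
$\pi_0(K(B\U(1))/(1+z))$ is $2^{r-1}$ and whose restriction along
$\bar\chi$ to $\pi_0(K(D^n,S^{n-1})/2)=\Zz/2$ is zero.
\end{prop}
\begin{proof}
Let $U_j\in K^0_{C_2}(\Dd^{2j})$ be the Thom class of $\Cc^j$. On
$\Dd^{2i}$ it restricts to $(1-z)^{j-i}U_i$. Multiply the map \eqref{Phi}
by the identity of $\Dd^1$.

In case (i), the pullback of $U_{2r+1}$ is the product of $U_{r+1}$ and a
class in $K^0_{C_2}(\cC)$. That class restricts to $(1-z)^r$ at the vertex,
as required.

In case (ii), define $\kappa\in K^0_{C_2}(\Dd^1\times\cC)$ by
$(\Phi\times1)^*U_{2r}=U_r\kappa$. At the vertex it is
$(1-z)^r=2^{r-1}(1-z)$, which gives the first assertion by \eqref{circle}.
Since $\psi^3U_j=(2+z)^jU_j$ and $2+z$ is a unit,
\begin{equation}\label{psi}
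\psi^3\kappa=(2+z)^r\kappa .
\end{equation}
A map $\gamma:S^{n-1}\times S(\Rr^j)\to\cS$ that is odd in the second
variable extends to $(D^n,S^{n-1})\times S(\Rr^j)\to\cC$. It gives a class
$$
\gamma^*\kappa\in\tilde K^0(S^n\wedge\Rr P^j)\cong\Zz/2^{\lfloor j/2\rfloor}.
$$
For $j\geq2$, restriction to the case $j=2$ is reduction mod $2$. By the
naturality of \eqref{circle}, we have to show that $\gamma_0^*\kappa=0$ for
$\gamma_0(v,y)=y\chi(v)\sigma_0$, $y\in\U(1)=S(\Rr^2)$.

First, $\gamma_0$ may be replaced by any $\gamma$ that agrees with it for
$y=\pm1$. For the restrictions of the two maps to the upper semicircle
combine to a map $S^{n-1}\times S^1\to\cS$. The difference
$\gamma^*\kappa-\gamma_0^*\kappa$ is the mod $2$ reduction of the pullback
to $\tilde K^0(S^{n-1}\times S^1)=\Zz_2$ of the non-equivariant class in
$\tilde K^0(\cS)$ underlying $\kappa$. This pullback is detected by the
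Chern character in degree $n$. But $H^*(\cS;\Qq)=H^*(\SO(n);\Qq)$ is
generated by classes of odd degree at least $3$. So $H^n(\cS;\Qq)$ is
spanned by products, which vanish on $S^{n-1}\times S^1$.

Next, write $n=2^a+s$ with $0<s<2^a$. As in \cite[Section 3]{C}, let $\tau$
be the symmetry of $\sigma_0$ that interchanges $s$ pairs of vertices. Its
fixed subspace $V_+$ has dimension $2^a$. Let $\rho$ be the Hurwitz--Radon
number of $2^a$, and let $H:S(\Rr^\rho)\to\SO(V_+)$ be an odd map with
$H(1)=1$. Since $(-H(y))\oplus1=-(H(y)\oplus1)\tau$, the map
$$
\gamma(v,y)=\chi(v)(H(y)\oplus1)\sigma_0
$$
is odd in $y$. (Compare \cite[Theorem B]{LMW}.) It suffices to show that
$\gamma^*\kappa$ is divisible by $2$.

On $\tilde K^0(S^n\wedge\Rr P^\rho)$ the class $z$ acts as $-1$ and
$\psi^3$ acts as $3^r$. So \eqref{psi} gives
$$
(3^r-1)\,\gamma^*\kappa=0 .
$$
The $2$-adic valuation $\nu(3^r-1)$ is $1$ for odd $r$ and $\nu(r)+2$ for
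even $r$. If $r$ is odd, then $a\geq2$ and $\rho\geq4$, so the cyclic group
has order at least $4$. If $\nu(r)=1$, then $a\geq3$ and $\rho\geq8$, so it
has order at least $16$. In either case $\gamma^*\kappa$ is not a generator.

If $4$ divides $r$, then $U_r$ and $U_{2r}$ are, up to powers of $z$,
complexifications of real Thom classes. The same calculation can then be
made in $\widetilde{KO}{}^0(S^n\wedge\Rr P^\rho)$, which is cyclic of order
$2^{a+1}$ by \cite[Theorem 7.4]{A}. As $\nu(3^r-1)=\nu(n)+1\leq a$, the real
class is divisible by $2$, and so is $\gamma^*\kappa$.
\end{proof}

\section{$K$-theoretic methods}

We begin with three standard facts. Unadorned tensor products of spectra
are taken over $K$.

(a). If $\pi_1R=0$ and $x\in\pi_0R$ is not a zero divisor, then
multiplication by $x$ on $R/x$ is null-homotopic as a map of $R$-modules,
because $\pi_1(R/x)=0$. The conclusion is preserved by base change.

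(b). For a finite group $G$, the $K$-module $K(BG)$ is finitely generated
and free, with even homotopy, by \cite{AS}. If $K(B)$ is a finite
$K$-module, then $K(B\times B')\simeq K(B)\otimes K(B')$.

(c). Given an oriented vector bundle over $B$, let $\tilde B\to B$ be the
pullback of $B\Spin\to B\SO$. Then
$$
K(\tilde B)\simeq K(B)\vee K^\tau(B)
$$
as $K(B)$-modules, where $K^\tau$ is $K$-theory twisted by $w_2$. This is a
multiplicative $\Zz/2$-grading, in which spinor bundles are odd. For finite
$B$ it comes, by \cite{AS}, from decomposing the $\Spin$-equivariant
$K$-theory of the frame bundle under the kernel of $\Spin\to\SO$. In
general one passes to the limit. The K\"unneth formula of (b) holds with
twists.

Now let $P_0$, $P_1$ be principal bundles over $B$ for a spinor group $G$,
and let $Z\to B$ be the bundle of isomorphisms $P_0\to P_1$. A complex
representation $\alpha$ of $G$ determines a difference class
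$\hat\alpha\in K^0(B,Z)$, which maps to
$x_\alpha=\alpha(P_0)-\alpha(P_1)\in K^0(B)$. This class gives a map of
$K(B)$-modules $K(B)/x_\alpha\to K(Z)$ taking $1$ to $1$.

\begin{lem}\label{hodgkin}
{\rm (Compare \cite{H2}.)} If $\alpha_1,\ldots,\alpha_s$ are polynomial
generators of the representation ring of $G$, then the product of these
maps is an equivalence
$$
K(B)/(x_{\alpha_1},\ldots,x_{\alpha_s})\to K(Z).
$$
\end{lem}
\begin{proof}
When $B$ is a point, this is Hodgkin's theorem \cite{H1} that $K^*(G)$ is
the exterior algebra on the classes $\hat\alpha_i$. The map is natural in
$B$, and both sides take homotopy colimits in $B$ to homotopy limits.
\end{proof}

Let $Y=B\fA_4$ be the classifying space of the alternating group. Let
$\eta$ be the $3$-dimensional rotation representation of $\fA_4$, and put
$u=\eta-3$. Let $y$ be the $2$-dimensional spinor representation of the
double cover $\tilde\fA_4$. Taking invariants in the representation rings
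of the Sylow $2$-subgroups, we find that
$$
K^0(Y)=\Zz_2\oplus\Zz_2u,\quad u^2=-4u;\qquad
\pi_0K^\tau(Y)=\Zz_2\,y,\quad uy=0 .
$$
Let $F^c_j\subseteq Y^c$ be the subspace in which at most $j$ coordinates
differ from the base point $*$. It is a union of \emph{faces} $Y^I$,
$|I|\leq j$. Write $u_i$ for the class $u$ on the $i$th factor.

Fix integers $r$ and $q$ with $1\leq q\leq r/2$, and put
$$
F=F^r_q,\qquad b=r-2q .
$$
Let $B_q$ be the plus construction on $B\fA_{4q}$ if $q\geq2$, and let
$B_1=Y$. In the Appendix (Proposition \ref{james}) we construct a map
$F\to B_q$ that is given on each face $Y^q$, up to homotopy, by the
inclusion $(\fA_4)^q\leq\fA_{4q}$.

The standard $(4q-1)$-dimensional representation of $\fA_{4q}$ extends to
an oriented bundle $W$ over $B_q$, which we pull back to $F$. We use $W$ to
form $\tilde B_q$ and $\tilde F$ as in (c), and write $\Delta_0$ for its
spinor bundle. The bundle
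$$
V=W\oplus\Rr^{2b+1}
$$
has dimension $2r$, and both of its half-spinor bundles are isomorphic to
$2^b\Delta_0$.

Let $\Tt$ be the double cover of $\U(1)$, with character $\zeta$ such that
$\zeta^2=z$. Let $C$ be either $B\Tt$ or $BC_4$, where $C_4\leq\Tt$. Put
$$
R=K(\tilde F\times C),\qquad J=(u_1+4,\ldots,u_r+4,\,1+z)\subseteq\pi_0R .
$$
We regard $K$ and $K/2$ as $R$-modules through the base point.

\begin{lem}\label{cong}
Modulo $J$ we have $\sum_j\Lambda^j(V)t^j\equiv(1-t)^{2r}$ and
$4\Delta_0\equiv0$.
\end{lem}
\begin{proof}
The space $F$ splits stably as the wedge of the smash products
$Y^{\wedge I}$, $|I|\leq q$. So a class in any cohomology theory is
determined by its restrictions to the faces. Checking on faces, we obtain
$w_2(W)=\sum_i w_2(\eta_i)$ and
$$
\sum_j\Lambda^j(V)t^j=\prod_{i=1}^r\bigl(1+(u_i+2)t+t^2\bigr).
$$
This proves the first congruence.

For the second we show that $u_1\Delta_0=0$. Lift $u$ to $K^0(Y,*)$, and
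put $F'=F^{r-1}_{q-1}$. Then $u_1\Delta_0$ comes from a product in
$$
K^\tau(F,\,*\times F^{r-1}_q)\simeq K^\tau((Y,*)\times F').
$$
By the K\"unneth formula, the restriction of $\Delta_0$ to $Y\times F'$ has
the form $y\times\Delta'$. And $uy$ lies in $\pi_0K^\tau(Y,*)$, which is
zero because restriction to $*$ takes $y$ to $2$. Hence
$4\Delta_0=(u_1+4)\Delta_0\in J$.
\end{proof}

The next lemma makes precise the idea that on $F^r_j$ all the $u_i$ may be
set equal to $-4$, provided that we work modulo $4^{j+1}$.

\begin{lem}\label{tower}
Put $M_j=K(F^r_j)/(u_1+4,\ldots,u_r+4)$. There are maps of $K$-modules
$\ell_j:M_j\to K/4^{j+1}$ with $\ell_j(1)=1$, compatible up to homotopy
with the restrictions $M_j\to M_{j-1}$ and the reductions
$K/4^{j+1}\to K/4^j$.
\end{lem}
\begin{proof}
Consider the tower $T^c_0\leftarrow T^c_1\leftarrow\cdots$ given by
$$
T^c_j=K(Y^c,F^c_{j-1})/(u_1+4,\ldots,u_c+4),\qquad F^c_{-1}=\emptyset .
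$$
The cofibre of $T^r_{j+1}\to T^r_0$ is $M_j$. So it is enough to map $T^c$
to the tower
$$
I:\quad K\xleftarrow{\,4\,}K\xleftarrow{\,4\,}K\xleftarrow{\,4\,}\cdots
$$
so that $1\mapsto1$ at level $0$. We use induction on $c$; the case $c=0$
is trivial.

The modules $N=K(Y)/(u+4)$ and $N'=K(Y,*)/(u+4)$ are free over $K$, with
$\pi_0N=\Zz_2$ and $\pi_0N'=\Zz_2u$. The map $N'\to N$ takes $u$ to $-4$.
Hence there is a map of arrows from $N'\to N$ to $4:K\to K$ taking $1\in\pi_0N$
to $1$.

By the Mayer--Vietoris and K\"unneth theorems, $T^{c+1}_0=N\otimes T^c_0$,
and for $j\geq1$ the module $T^{c+1}_j$ is the homotopy pushout of
$$
N\otimes T^c_j\longleftarrow N'\otimes T^c_j\longrightarrow
N'\otimes T^c_{j-1}.
$$
Using the map of arrows and the inductive hypothesis, we map $T^{c+1}$ to
a tower $E$. Here $E_0=K$, and for $j\geq1$ the module $E_j$ is the pushout
of $K\xleftarrow{4}K\xrightarrow{4}K$. The image of $\pi_0E_j$ in
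$\pi_0E_0$ is $4^j\Zz_2$. Since $E_j$ has no odd homotopy, homotopy classes
of $K$-module maps $E_j\to K$ correspond exactly to homomorphisms
$\pi_0E_j\to\Zz_2$. Dividing the maps $E_j\to E_0$ by $4^j$ therefore gives
a map of towers $E\to I$.
\end{proof}

\begin{prop}\label{key}
Let $x_1,\ldots,x_s\in J$, let $Q=R/(x_1,\ldots,x_s)$, and let
$g:Q\to K/2$ be a map of $R$-modules. If $w\in\pi_0Q$ and $g(w)\neq0$, then
$$
2^{2q+1}w\notin J\cdot\pi_0Q .
$$
\end{prop}
\begin{proof}
Put $M=R/(u_1+4,\ldots,u_r+4,1+z)$. The generators of $J$ come from
non-zero divisors in $K^0(B\SO(3))=\Zz_2[[u]]$ and $K^0(B\U(1))$. By (a),
every element of $J$ acts null-homotopically on the $R$-module $M$.

By (b) and (c),
$$
M\simeq(M_q\vee M^\tau)\otimes P,
$$
where $M^\tau=K^\tau(F)/(u_1+4,\ldots,u_r+4)$ and $P=K(C)/(1+z)$. Choose a
$K$-module map $K/4\otimes K/2\to K/2$ taking $1$ to $1$. It gives a map of
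$R$-modules
$$
\theta:M\to K\otimes_RM\simeq M_0\otimes K/2
\xrightarrow{\ell_0\otimes1}K/4\otimes K/2\to K/2 .
$$
As $\theta(1)=1$, it is surjective on homotopy groups.

We claim that on $\pi_0$ the map $\theta$ is the reduction of a
homomorphism $\ell:\pi_0M\to\Zz/4^{q+1}$. The $K$-module $P$ is free, so the
restriction $P\to K/2$ lifts to a map $p:P\to K$. Thus $\theta$ factors on
$\pi_0$ through $1\otimes p:M\to M_q\vee M^\tau$. On $M_q$ it is the
reduction of $\ell_q$, by Lemma \ref{tower}.

On $M^\tau$ it is zero. For $q\geq1$, so restriction to the base point
factors through the first axis $Y\subseteq F$, on which $u_i=0$ for $i>1$.
Hence $M^\tau\to M_0$ factors through the tensor product of
$$
K^\tau(Y)/(u+4)\to K/4
$$
with the identity of $(K/4)^{\otimes(r-1)}$. The displayed map is
multiplication by $2$ on $K/4$, since $uy=0$ and $y$ has dimension $2$. So
we may take $\ell$ to be the composite of $1\otimes p$, the projection to
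$M_q$, and $\ell_q$.

Next, every $R$-module map $g:\Sigma^iQ\to K/2$ lifts along $\theta$. We use
induction on $s$, the case $s=0$ being the surjectivity of $\theta$. Write
$Q=Q_0/x_s$, and lift the restriction of $g$ to $\Sigma^iQ_0$. The lift
extends to a map $h_0:\Sigma^iQ\to M$, because $x_s$ is null on $M$. The
difference $g-\theta h_0$ factors through $\Sigma^{i+1}Q_0$, and so it too
lifts.

Let $h:Q\to M$ be a lift of the given map $g$. Then $\ell(h(w))$ is odd, so
$2^{2q+1}h(w)\neq0$. On the other hand $h(J\cdot\pi_0Q)=0$.
\end{proof}

In the two arguments that follow, we first construct a class over
$B\tilde\fA_{4q}\times C$. The map $B\tilde\fA_{4q}\to\tilde B_q$ is acyclic,
and so is any pullback of it. The principal bundles involved are all
defined over $\tilde B_q\times C$. So the class descends uniquely to
$\tilde B_q\times C$, and we can pull it back to $\tilde F\times C$.

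We lift the scalar action of $\U(1)$ on $\Cc^r$ to a homomorphism
$\Tt\to\Spin(2r)$. On $\Tt$ the representation $\Delta^++\Delta^-$ is
$(\zeta+\zeta^{-1})^r$, and $\Delta^+$ is a sum of $2^{r-1}$ characters
$\zeta^rz^{-j}$ in which all the $j$ have the same parity. The subgroup
$C_4$ maps into the centre.

\begin{proof}[Proof of Theorem \ref{join} for odd $n$]
By Proposition \ref{known} we may assume that $n=2r+1$ with $r\geq2$. Take
$q=\lfloor r/2\rfloor$ and $C=BC_4$, and suppose that the odd map exists.

Let $\tau$ interchange two vertices of $\sigma_0$, and let $\fA_{4q}$
permute $4q$ of the other $2r$ vertices. Then $\Rr^n=V\oplus\Rr$, where $V$
is the fixed subspace of $\tau$. The group $\tilde\fA_{4q}\times C_4$ maps
to $\Spin(2r)\leq\Spin(n)$, and a generator of $C_4$ acts on $\Rr^n$ as
$-\tau$. So the associated principal $\Spin(n)$-bundle maps to $\cS/C_2$,
by applying group elements to $\sigma_0$, compatibly with $L$. Let $Z$ be
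the corresponding bundle over $\tilde F\times C$. By Proposition
\ref{kappa}(i), $(1-z)^r=0$ in $K^0(Z)$.

We apply Lemma \ref{hodgkin}, with $P_1$ trivial, to the generators
$\Lambda^1,\ldots,\Lambda^{r-1},\Delta$. The vector bundle associated with
$Z$ is $(V\otimes L)\oplus\Rr$. So the classes $x_{\Lambda^j}$ are even in
the grading (c), and they lie in $J$ by Lemma \ref{cong}. The spinor bundle
$$
\Delta=2^b\Delta_0\,\zeta^r(1+z)
$$
is odd and also lies in $J$. Put
$Q=R/(x_{\Lambda^1},\ldots,x_{\Lambda^{r-1}})$. Then
$K(Z)\simeq Q/(\Delta-2^r)$, and therefore
\begin{equation}\label{odd}
(1-z)^r=(\Delta-2^r)w\qquad\text{for some }w\in\pi_0Q .
\end{equation}

The module $Q$ inherits the grading; write $w=w^0+w^1$. The even part of
\eqref{odd} is $(1-z)^r=\Delta w^1-2^rw^0$. Let $g_0:Q\to K(Z)\to K$ be
restriction to a point over the base point. Applying $g_0$, we obtain
$g_0(w^1)=g_0(w^0)$, so that $g_0(w)$ is even. Thus the mod $2$ reduction
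$g$ of $g_0$ satisfies $g(1+w)\neq0$. But \eqref{odd} shows that
$2^r(1+w)\in J\cdot\pi_0Q$, and $r\leq2q+1$. This contradicts Proposition
\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{join} for even $n$]
By Proposition \ref{known} we may assume that $n=2r$ is not a power of $2$,
so that $r\geq3$. Choose $q\geq1$ with $b=r-2q\in\{1,2\}$, take $C=B\Tt$,
and suppose that the odd map exists.

Let $\fA_{4q}$ permute $4q$ vertices of $\sigma_0$; this identifies
$\Rr^n$ with $V$. The map $\Spin(n)\to\cS$ given by the action on
$\sigma_0$ is invariant under right multiplication by $\tilde\fA_{4q}$ and
equivariant for left multiplication by $\Tt$. Over $B=\tilde F\times C$,
let $P_0$ be the spin structure of $V$, let $P_1$ be the bundle induced
from $\Tt$, and let $Z$ be the bundle of isomorphisms $P_0\to P_1$.
Proposition \ref{kappa}(ii) gives a class
$$
\kappa\in\pi_0\bigl(K(B,Z)/(1+z)\bigr).
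$$
It maps to $2^{r-1}$ in $\pi_0(R/(1+z))$, and it restricts to zero along
$\chi$ in the fibre over the base point.

Let $Z'\supseteq Z$ be the bundle of isomorphisms between the induced
$\Spin(n+1)$-bundles. The representations
$\Lambda^1,\ldots,\Lambda^{r-2},\Delta$ of $\Spin(n+1)$ give a map
$$
Q'=R/(x_{\Lambda^1},\ldots,x_{\Lambda^{r-2}},x_\Delta)\to K(Z').
$$
Together with $\Delta^+$, they are polynomial generators of the
representation ring of $\Spin(n)$. Write $x=x_{\Delta^+}$. Multiplying the
map $Q'\to K(Z')$ by the class $\hat\Delta^+\in K^0(B,Z)$, we obtain a map
of cofibre sequences of $R$-modules
$$
\begin{array}{ccccc}
Q'&\xrightarrow{\ x\ }&Q'&\longrightarrow&Q'/x\\
\downarrow&&\downarrow&&\downarrow\\
K(Z',Z)&\longrightarrow&K(Z')&\longrightarrow&K(Z).
\end{array}
$$
The right vertical map is an equivalence by Lemma \ref{hodgkin}. So the
left square is homotopy cartesian, and it remains so modulo $1+z$. Put
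$Q=Q'/(1+z)$. The restriction of $\kappa$ to $(Z',Z)$ and the element
$2^{r-1}\in\pi_0Q$ have the same image in $\pi_0(K(Z')/(1+z))$. Hence there
is a class $w\in\pi_0Q$ that maps to the restriction of $\kappa$ and
satisfies
\begin{equation}\label{even}
xw=2^{r-1}.
\end{equation}

The fibre of $(Z',Z)$ over the base point is $(\Spin(n+1),\Spin(n))$.
Restriction along $\chi$ defines a map of $R$-modules
$$
g:Q\to K(Z',Z)/(1+z)\to K(D^n,S^{n-1})/2\simeq K/2 .
$$
By the choice of $\kappa$, we have $g(w)=0$. And $g(1)\neq0$, because the
half-spinor bundle of $S^n$ determines a generator of $\tilde K^0(S^n)$
\cite{ABS}.

All the elements used to define $Q$ lie in $J$. For the $x_{\Lambda^j}$
this follows from Lemma \ref{cong}, since
$(1+zt)^r(1+z^{-1}t)^r\equiv(1-t)^{2r}$ modulo $J$. For
$$
x_\Delta=2^{b+1}\Delta_0-\zeta^{-r}(1+z)^r
$$
it follows from the same lemma, since $b\geq1$. Finally,
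$x\equiv2^b\Delta_0-2^{r-1}\epsilon$ modulo $J$, where
$\epsilon=\pm\zeta^r$. So \eqref{even} gives
$$
2^{r-1}(1+\epsilon w)\equiv2^b\Delta_0\,w\pmod{J\cdot\pi_0Q}.
$$
Multiply by $2^{2-b}$. As $r+1-b=2q+1$ and $4\Delta_0\in J$, we find that
$2^{2q+1}(1+\epsilon w)\in J\cdot\pi_0Q$. But $g(1+\epsilon w)\neq0$, which
contradicts Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Include $\Rr^{m+n-1}$ in $\Rr^{2n-1}$, and apply Lemma \ref{reduce} and
Theorem \ref{join}.
\end{proof}

\section{Conclusion}

We collect the consequences, using the notation of \cite[Definition 4.1]{C}.
Thus $\delta(m,n)$ is the least $\delta$ such that every odd map
$f:S(\Rr^n)\to\Rr^{m+n-1}$ has $0$ in the convex hull of $f(X)$ for some
finite set $X$ of diameter at most $\pi-\arccos\delta$. It is non-decreasing
in $m$ and at least $1/n$. The \emph{index} of a space with involution is
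the least $k$ for which it has an odd map to $S^k$.

\begin{thm}\label{summary}
Let $m\geq1$ and $n\geq2$.
\smallskip

\noindent{\rm (i).} If $n$ is even, then $\delta(m,n)=1/n$ if and only if
$m\leq n$.
\smallskip

\noindent{\rm (ii).} If $n$ is odd, then $\delta(m,n)=1/n$ for $m\leq n$,
and $\delta(m,n)>1/n$ for $m\geq2n-1$. Also $\delta(m,3)=1/3$ if and only
if $m\leq4$.
\smallskip

\noindent{\rm (iii).} Every odd map $h:S(\Rr^n)\to\Rr^{n-1}$ satisfies
$\sum_{v\in\sigma}h(v)=0$ for some inscribed regular $n$-simplex $\sigma$.
\smallskip

\noindent{\rm (iv).} The index of $\cS_n$ is at least $n-1$, and the index
of $S(\Rr^n)*\cS_n$ is at least $2n-1$. Both bounds are attained if $n$ is
even.
\end{thm}
\begin{proof}
Part (i) is Theorem \ref{main} with \cite[Proposition 3.3]{C}. Part (ii)
follows from Theorem \ref{main}, Lemma \ref{reduce} and Propositions
\ref{known} and \ref{upper}.

An odd map $\cS_n\to S^{n-2}$ would give an odd map from the join to
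$S^{2n-2}$. So Theorem \ref{join} implies the lower bounds in (iv), and
hence (iii). For even $n$, take Crabb's example
$\sigma\mapsto\sum_{v\in\sigma}\langle c,v\rangle^2v$, with $c\neq0$. It has
no zero, because an odd number of non-zero reals of equal modulus cannot
have sum zero. It thus gives an odd map $\cS_n\to S^{n-1}$.
\end{proof}

\begin{rem}
By \cite[Theorem A]{LMW}, there are odd maps in both directions between
the join and the Vietoris--Rips metric thickening of $S^{n-1}$, at all
scales in some closed interval beginning at $\pi-\arccos(1/n)$. For even
$n$, these thickenings therefore have index exactly $2n-1$.
\end{rem}

\begin{rem}
For odd $n\geq5$ and $n<m\leq2n-2$, we do not know whether
$\delta(m,n)=1/n$. The case $n=3$ shows that the condition $m\leq n$ is not
always necessary when $n$ is odd.
\end{rem}

\appendix
\section{On the map $F^c_q\to B_q$}

Here we construct the map used in Section 4. Recall that $B_1=Y=B\fA_4$,
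and put $B_0=*$. For $j\geq2$ the group $\fA_{4j}$ is perfect, so
$B\fA_{4j}\to B_j$ is an acyclic map to a simply connected space. A map to
a simply connected space extends along an acyclic map, uniquely up to
homotopy \cite{HH}.

\begin{prop}\label{james}
For $c\geq q\geq1$ there is a map $F^c_q\to B_q$ whose restriction to each
face $Y^I$ with $|I|=q$ is homotopic to the composite
$B(\fA_4)^q\to B\fA_{4q}\to B_q$.
\end{prop}
\begin{proof}
The inclusions $\fA_{4i}\times\fA_{4j}\leq\fA_{4(i+j)}$ induce based
products $B_i\times B_j\to B_{i+j}$, associative up to homotopy. We write
them by juxtaposition, with $*$ the base point of $B_1$. Define
$s:B_j\to B_{j+1}$ by $s(p)=*p$.

The two maps $Y\to B_2$ given by $x\mapsto x*$ and $x\mapsto *x$ are
homotopic, because the permutation interchanging two blocks of four letters
is even. As $B_2$ is simply connected, they are homotopic relative to the
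base point. For $x\in Y$ and $p\in B_{j-1}$ we obtain a homotopy
$$
x\,s(p)=x(*p)\simeq(x*)p\simeq(*x)p\simeq *(xp)=s(xp).
$$
When $x=*$, this is the associativity homotopy, followed by a stationary
homotopy, followed by the reverse of the first. By homotopy extension we
may therefore arrange that it is stationary for $x=*$.

Let $T$ be the mapping telescope of $B_0\to B_1\to\cdots$, filtered by the
finite telescopes $T_j\simeq B_j$. The products and these homotopies define
a map $\mu:Y\times T\to T$ with $\mu(Y\times T_j)\subseteq T_{j+1}$, such
that $\mu(*,-)$ is the shift of the telescope. Sliding along the telescope
gives a homotopy from the shift to the identity that keeps $T_j$ inside
$T_{j+1}$. Extend it, by induction on $j$, to a homotopy of $\mu$ that keeps
$Y\times T_j$ inside $T_{j+1}$. We may then assume that $\mu(*,-)$ is the
identity.

Now, with $t_0$ the point of $T_0$, the formula
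$$
(x_1,\ldots,x_c)\mapsto\mu(x_1,\mu(x_2,\ldots,\mu(x_c,t_0)\ldots))
$$
maps $F^c_q$ into $T_q\simeq B_q$. On each face of the stated kind it is
homotopic to the $q$-fold product.
\end{proof}

\end{document}
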